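# Minimum codegree and independent neighbourhoods: all uniformities, and structure above 2n/7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge3$. We prove that if a large $k$-graph has independent neighbourhoods and minimum codegree at least $(1/3+\varepsilon)n$, then $k$ is even and there is a bipartition that every edge meets in two odd parts. Hence the codegree density for independent neighbourhoods is at most $1/3$ for all odd $k$, and equals $1/3$ for all $k\equiv3\pmod 6$. The case $k=3$ is due to Falgas-Ravry, Marchant, Pikhurko and Vaughan. For $k=3$ we show that the tripartite structure they found at codegree $n/3-o(n)$ is already forced at $(2/7+\varepsilon)n$. This answers their question on edge density under a codegree constraint $cn$ for all $2/7<c<1/3$. No proof uses a computer.

## 1. Introduction

Let $G$ be a $k$-graph on a set $V$ of $n$ vertices. The *neighbourhood* of a $(k-1)$-set $S$ is $N(S)=\{v: S\cup\{v\}\in G\}$. The *minimum codegree* is $\delta(G)=\min_S|N(S)|$.

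We say that $G$ has *independent neighbourhoods* if no neighbourhood contains an edge. This forbids a single $k$-graph $F_k$ on $2k-1$ vertices, and $F_3$ is usually called $F_{3,2}$. Let $\operatorname{coex}(n,F_k)$ be the largest $\delta(G)$ among such $G$. The limit $\gamma(F_k)=\lim \operatorname{coex}(n,F_k)/n$ exists by [5].

Given a map $\phi:V\to\mathbb Z_p$, write $V_i=\phi^{-1}(i)$ and $\phi(S)=\sum_{v\in S}\phi(v)$. A $k$-set $e$ is *regular* if $\phi(e)=1$. We call $G$ *$p$-cyclic* if some $\phi$ makes all its edges regular.

If $p\ge2$ divides $k$, a $p$-cyclic $k$-graph has independent neighbourhoods, because each neighbourhood lies in one class and each class is independent. Taking balanced classes and all regular $k$-sets gives

$$\operatorname{coex}(n,F_k)\ge\lfloor n/p\rfloor-k+2. \tag{1}$$

For $k=p=3$, the regular triples are those of type $V_iV_iV_{i+1}$.

### Previous results

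If $S'\subseteq N(S)$, then $N(S')$ and $N(S)$ are disjoint. So $\gamma(F_k)\le1/2$, with equality for even $k$ by (1). For odd $k\ge5$, I know of no earlier upper bound below $1/2$.

For $k=3$, Bohman, Frieze, Mubayi and Pikhurko [2] conjectured that $\gamma(F_3)=1/3$. Falgas-Ravry, Marchant, Pikhurko and Vaughan [3] proved this. They also showed, starting from a computer flag algebra calculation, that $\delta(G)\ge n/3-o(n)$ forces a tripartition in which every edge is regular or meets all three classes. From this they deduced that, for large $n$,

$$\operatorname{coex}(n,F_3)=\begin{cases}\lfloor n/3\rfloor-1&\text{if } n\equiv1\pmod3,\\ \lfloor n/3\rfloor&\text{otherwise.}\end{cases} \tag{2}$$

Let $\operatorname{ex}_c(n,F_3)$ be the maximum number of edges in an $F_3$-free $3$-graph with $\delta(G)\ge c(n-2)$. The paper [3] ends by asking whether this is asymptotically $\big(\frac13+3(\frac13-c)^3\big)\binom n3$.

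### New results

**Theorem 1.** Let $k\ge3$ and $\varepsilon>0$, and let $n$ be sufficiently large. If an $n$-vertex $k$-graph $G$ has independent neighbourhoods and $\delta(G)\ge(1/3+\varepsilon)n$, then $k$ is even and $G$ is $2$-cyclic.

**Corollary 2.** For every odd $k\ge3$ we have $\gamma(F_k)\le1/3$, and

$$\gamma(F_k)=\tfrac13\qquad\text{for all } k\equiv3\pmod 6.$$

For even $k\ge4$ and large $n$, we have $\operatorname{coex}(n,F_k)=\lfloor n/2\rfloor-k+2$.

**Theorem 3.** Let $\varepsilon>0$ and let $n$ be sufficiently large. If an $n$-vertex $3$-graph $G$ has independent neighbourhoods and $\delta(G)\ge(2/7+\varepsilon)n$, then there is a partition $V=V_0\cup V_1\cup V_2$ such that:

- every edge has type $V_iV_iV_{i+1}$ or $V_0V_1V_2$;
- at most $n^2/4$ edges have type $V_0V_1V_2$;
- $|V_i|\ge\delta(G)$ for every $i$.

**Corollary 4.** For every $c\in(2/7,1/3)$,

$$\operatorname{ex}_c(n,F_3)=\Big(\tfrac13+3\big(\tfrac13-c\big)^3\Big)\binom n3+O(n^2).$$

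Theorem 3 also gives a computer-free proof of (2). The constant $1/3$ in Theorem 1 is best possible whenever $3\mid k$. The constant $2/7$ in Theorem 3 cannot be lowered below $1/4$. I do not determine the best constant in Theorem 3, the value of $\gamma(F_k)$ for $k$ coprime to $6$, or $\operatorname{ex}_c$ for $0<c\le2/7$.

Both theorems are of Andrásfai–Erdős–Sós type [1]. Ma and Rong [4] obtained the same parity structure above codegree $n/3$ under a different hypothesis, namely that homomorphic copies of certain tight cycles are forbidden.

**Method.** Cloning a vertex creates $(k-1)$-sets whose codegree is not controlled. Section 2 shows that independent neighbourhoods let us overcome this. A random sample of $G$ extends to a structure whose edges may repeat vertices, with both hypotheses preserved. Section 3 classifies these structures, and Section 4 returns to $G$.

Sampling to preserve codegrees comes from [5]. Multiset patterns are standard in Turán theory (see [6]). Partitioning by random neighbourhoods is familiar from proofs of removal lemmas (see [8]).

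## 2. From hypergraphs to patterns

A *$k$-pattern* on a finite set $Z$ is a family $P$ of $k$-element multisets on $Z$, called edges. We write multisets as products, such as $Tx$ or $v^{k-1}$. The *neighbourhood* of a $(k-1)$-multiset $S$ is

$$[S]=\{z\in Z: Sz\in P\}.$$

It may contain elements of $S$. Put $\delta(P)=\min_S|[S]|$, where $S$ ranges over all $(k-1)$-multisets.

The pattern is *admissible* if no edge has all its elements in one neighbourhood. We define $p$-cyclic patterns as for hypergraphs, counting multiplicities in sums.

**Lemma 5 (cloning).** Fix $k\ge3$, $0<\beta<\alpha$ and $\zeta>0$. Let $m$ be sufficiently large, and then let $n$ be sufficiently large. Let $G$ be an $n$-vertex $k$-graph with independent neighbourhoods and $\delta(G)\ge\alpha n$. Choose $x_1,\dots,x_m\in V$ independently and uniformly.

With probability at least $1-\zeta$, these vertices are distinct, and there is an admissible pattern $P$ on $Z=\{x_1,\dots,x_m\}$ that contains all edges of $G[Z]$ and has $\delta(P)\ge\beta m$.

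*Proof.* We extend $N$ to tuples in $V^{k-1}$, setting $N(A)=\emptyset$ if $A$ has a repeated entry. For $Q\in V^r$ with $1\le r\le k$, let $q(Q)$ be the probability that all entries of $Q$ lie in $N(A)$, where $A$ is uniform in $V^{k-1}$.

*Choosing a scale.* Put $\theta=\zeta/(10m^{2k})$. For a positive integer $t$, put

$$\eta_t=2^{-t}4^{-2kt},\qquad \Lambda_t=(\eta_t,\,t^{-1/2}].$$

Independently of $G$, choose $\lceil k/\theta\rceil$ values of $t$ whose intervals $\Lambda_t$ are pairwise disjoint and which satisfy $m2^{-t}\le\theta$ and $e^{-\sqrt t}\le\theta$. By averaging, one of these values satisfies

$$\sum_{r=1}^k\ \mathbb P_{Q\in V^r}\big(q(Q)\in\Lambda_t\big)\le\theta. \tag{3}$$

Fix this $t$. It is bounded independently of $n$.

*The pattern.* Choose $A_1,\dots,A_t\in V^{k-1}$ uniformly, independently of each other and of the $x_i$. A tuple is *covered* if some $N(A_j)$ contains all its entries. The Venn diagram of $N(A_1),\dots,N(A_t)$ divides $V$ into at most $2^t$ *atoms*.

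Put $x_i^1=x_i$, and choose $x_i^2,\dots,x_i^k$ independently and uniformly from the atom of $x_i$. Conditionally on $A_1,\dots,A_t$, each $x_i^a$ is uniform on $V$, and the tuples $(x_i^1,\dots,x_i^k)$ are independent for different $i$.

Let $M$ be a multiset on $\{1,\dots,m\}$ of size at most $k$, with multiplicities $a_i$. Let $\widetilde M$ be the tuple listing the variables $x_i^a$ with $1\le a\le a_i$. Declare a $k$-multiset $M$ to be an edge of $P$ if the entries of $\widetilde M$ form an edge of $G$.

After identifying $i$ with $x_i$, the pattern contains $G[Z]$. For a $(k-1)$-multiset $S$ with multiplicities $a_i$, we have

$$i\in[S]\iff x_i^{a_i+1}\in N(\widetilde S). \tag{4}$$

Let $\mathcal E$ be the event that every $x_i$ lies in an atom of size at least $4^{-t}n$. It fails with probability at most $m2^{-t}\le\theta$. For any $s$ different variables $x_i^a$ and any prescribed values,

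$$\mathbb P(\mathcal E\text{ holds and the variables take these values})\le(4^t/n)^s. \tag{5}$$

In particular, the probability that $\mathcal E$ holds and two of the $km$ variables coincide is $o(1)$.

*Codegrees.* Fix $S$. Condition on the $A_j$ and on all variables whose lower index occurs in $S$. If $\widetilde S$ has distinct entries, then by (4) each remaining index lies in $[S]$ independently with probability at least $\alpha$. There are at least $m-k+1$ such indices.

Apply Hoeffding's inequality and a union bound over the at most $m^{k-1}$ multisets $S$. For large $m$, the probability that all variables are distinct but $\delta(P)<\beta m$ is at most $\zeta/2$.

*Admissibility.* Fix $S$ with multiplicities $a_i$, and fix a set $R$ of $r$ indices, where $1\le r\le k$. Put $Q=(x_i^{a_i+1})_{i\in R}$. Call $(S,R)$ *bad* if $R\subseteq[S]$ and $Q$ is not covered.

The tuple $Q$ is uniform on $V^r$ and independent of $A_1,\dots,A_t$. By (3),

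$$\mathbb P\big(q(Q)>\eta_t\text{ and }Q\text{ is not covered}\big)\le\theta+(1-t^{-1/2})^t\le2\theta.$$

The pair $(\widetilde S,Q)$ consists of $k-1+r\le2k$ different variables. At most $\eta_tn^{k-1+r}$ of its possible values satisfy both $q(Q)\le\eta_t$ and $Q\subseteq N(\widetilde S)$. By (4) and (5),

$$\mathbb P\big(\mathcal E,\ q(Q)\le\eta_t,\ R\subseteq[S]\big)\le4^{2kt}\eta_t\le\theta.$$

There are at most $m^{2k}$ pairs $(S,R)$. So, outside an event of probability at most

$$\zeta/2+\theta+3\theta m^{2k}+o(1)<\zeta,$$

all variables are distinct, $\delta(P)\ge\beta m$, and no pair is bad.

In that case, suppose an edge $M$ of $P$ has support $R\subseteq[S]$. The corresponding tuple $Q$ lies in some $N(A_j)$. This set is a union of atoms, so it contains every $x_i^a$ with $i\in R$. It therefore contains the edge $\widetilde M$ of $G$, a contradiction. ∎

## 3. Dense admissible patterns

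Let $P$ be an admissible pattern on $Z$, with $|Z|=m$ and $d=\delta(P)>0$. Every vertex lies in an edge, and hence in a neighbourhood. Call two vertices *far* if no neighbourhood contains both. We use two facts throughout.

**(A)** If all elements of a $(k-1)$-multiset $S$ lie in a neighbourhood $I$, then $[S]\cap I=\emptyset$.

**(B)** If $x$ and $y$ are far, then $[Tx]\cap[Ty]=\emptyset$ for every $(k-2)$-multiset $T$.

Fact (A) is admissibility. For (B), a common element $w$ would give $x,y\in[Tw]$.

Write $I_v=[v^{k-1}]$. By (A), $I_v$ misses every neighbourhood containing $v$. Equivalently, every element of $I_v$ is far from $v$.

### 3.1 All uniformities

**Lemma 6.** Consider an admissible $k$-pattern, or a $k$-graph with independent neighbourhoods, of minimum codegree $d\ge k$. Suppose its vertices are partitioned into $X_0,X_1$ with $k\le|X_i|<2d$, and every neighbourhood lies in one part. Then $k$ is even and the pattern or $k$-graph is $2$-cyclic.

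*Proof.* Let $\phi=i$ on $X_i$. Let $\psi(S)\in\mathbb Z_2$ be the index of the part containing the neighbourhood of $S$. Since $|X_i|<2d$, disjoint neighbourhoods lie in different parts.

Replace one element of $S$ by an element of the other part. As in (B), the old and new neighbourhoods are disjoint. Thus $\phi(S)+\psi(S)$ is unchanged. A replacement within a part is a composition of two such moves, so $\phi(S)+\psi(S)$ is constant.

Each $X_i$ contains a neighbourhood. Taking $S$ inside it gives $\psi(S)=i+1$, so the constant equals $1+ki$. This holds for both $i=0$ and $i=1$. Hence $k$ is even and every edge has sum $1$. ∎

**Proposition 7.** If $k\ge3$, $d\ge k$ and $d>m/3$, then $k$ is even and $P$ is $2$-cyclic.

*Proof.* No three neighbourhoods are pairwise disjoint. By (B), no three vertices are pairwise far.

Fix a vertex $v$ and put $I=I_v$. Let $Y$ be the set of vertices far from $v$, and let $X=Z\setminus Y$. Then $I\subseteq Y$ and $v\in X$.

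*Step 1. Every neighbourhood $J$ disjoint from $I$ lies in $X$.*

Suppose $u\in J\cap Y$. The set $I_u$ misses $J$. It also misses $I$, since a common element would be far from both $u$ and $v$. So $I,J,I_u$ are pairwise disjoint, a contradiction.

*Step 2. If $T$ is a $(k-2)$-multiset of elements of $I$, then $[Tv]\subseteq Y$.*

Suppose $w\in[Tv]\cap X$. Some neighbourhood contains $v$ and $w$, and it misses both $I$ and $I_w$. Hence there is $x\in I\cap I_w$.

The set $[Tw]$ contains $v$, so it misses $I$. The set $[Tx]$ misses $I$ by (A), and it misses $[Tw]$ by (B). These are three pairwise disjoint neighbourhoods, a contradiction.

*Step 3. Every neighbourhood lies in $X$ or in $Y$.*

Fix a $(k-3)$-multiset $R$ of elements of $I$, and put $L(w)=[Rvw]$. The relation $u\in L(w)$ is symmetric in $u$ and $w$.

By Step 2, $L(x)\subseteq Y$ for all $x\in I$. Thus for $w\in X$ the set $L(w)$ misses $I$, and Step 1 gives $L(w)\subseteq X$. By symmetry of the relation, $L(y)\subseteq Y$ for all $y\in Y$.

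Both $X$ and $Y$ therefore have size at least $d$, and hence less than $2d$. Two vertices in the same part have intersecting sets $L(\cdot)$, so by (B) they are not far. Consequently $I_x\subseteq Y$ for $x\in X$, and $I_y\subseteq X$ for $y\in Y$. A neighbourhood containing such an $x$ and $y$ would miss the disjoint sets $I_x$ and $I_y$, which is impossible.

Lemma 6 now applies. ∎

### 3.2 Triple systems

**Proposition 8.** If $k=3$ and $d>2m/7$, then $P$ is $3$-cyclic.

*Proof.* Write $x\to y$ if $y\in[xx]$. Facts (A) and (B) give:

**(C)** If $x\to y$, then $x$ and $y$ are far, $x\in[xy]$, and $[xx],[xy],[yy]$ are pairwise disjoint. In particular, $y\not\to x$.

Call neighbourhoods $I,J$ *linked* if $|I\cup J|\le m-2d$. This holds whenever $I\cup J$ misses two disjoint neighbourhoods.

**(D)** If $J$ is linked to both $I$ and $K$, then $I\cap K\ne\emptyset$.

Indeed, $|J\setminus I|$ and $|J\setminus K|$ are at most $m-3d$. So $|I\cap J\cap K|\ge d-2(m-3d)=7d-2m>0$.

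**(E)** If $[xy]$ meets $[yy]$, then these two sets are linked.

Let $u$ lie in both. Then $y\to u$, so $[yu]$ and $[uu]$ are disjoint. Since $x,y\in[yu]$, fact (A) shows that $[yu]$ misses $[xy]\cup[yy]$. Since $u$ lies in both $[xy]$ and $[yy]$, the set $[uu]$ misses them too. This proves (E).

Call a vertex *tight* if at least $2d$ vertices are far from it. Any two neighbourhoods sharing a tight vertex are linked.

*Step 1. If $y\to v$ and $v$ is tight, then $y$ is tight.*

Let $x\in[vv]$, so that $y\to v\to x$. We show that $x$ and $y$ are far.

The sets $[vx]$ and $[yy]$ both contain $v$, so they are linked. By (B), $[vx]$ misses both $[xy]$ and $[xx]$. Thus (D) gives

$$[yy]\text{ is linked to neither }[xy]\text{ nor }[xx]. \tag{6}$$

By (E), $[xy]$ misses $[yy]$. By (B), it misses $[vy]$. The sets $[yy],[vy],[vv]$ are pairwise disjoint, so $[xy]$ is linked to $[vv]$.

Since $[vv]$ misses $[xx]$, fact (D) shows that $[xy]$ is not linked to $[xx]$. By (E), $[xy]$ misses $[xx]$.

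Suppose a neighbourhood $I$ contained $x$ and $y$. Then $I$ and $[xy]$ would be disjoint, and both would miss $[xx]\cup[yy]$. This would link $[xx]$ to $[yy]$, contrary to (6).

Hence $y$ is far from every element of the disjoint sets $[vv]$ and $[yy]$, so $y$ is tight.

*Step 2. Every vertex is tight.*

Suppose the set $W$ of non-tight vertices is nonempty. By Step 1, every arc starting in $W$ ends in $W$. All out-degrees are at least $d$, so some $w\in W$ has in-degree at least $d$. By (C), its in-neighbours and out-neighbours form disjoint sets of vertices far from $w$. Then $w$ is tight, a contradiction.

*Step 3. The three parts.*

Intersecting neighbourhoods are now linked. By (D), intersection is an equivalence relation on neighbourhoods. The unions of its classes partition $Z$ into parts of size at least $d$.

There are at most three parts because $4d>m$, and at least three by (C). Call them $Z_0,Z_1,Z_2$. Each has size at most $m-2d<2d$.

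Fix $z$. Suppose $x\in Z_i$ and $[xz]\subseteq Z_j$, and choose $w\in[xz]$. The set $[wz]$ contains $x$, so it lies in $Z_i$. Each $x'\in[wz]$ has $w\in[x'z]$, and so $[x'z]\subseteq Z_j$. Thus more than half of the vertices of $Z_i$ give the same index $j$ as $x$. Since $x$ was arbitrary, all vertices of $Z_i$ give the same index.

It follows that there is a commutative operation $*$ with $[xz]\subseteq Z_{i*j}$ for all $x\in Z_i$ and $z\in Z_j$. Each map $\sigma_i:j\mapsto i*j$ is an involution, because $w\in[xz]$ is equivalent to $z\in[xw]$.

Choose $x\to y$, and number the parts so that $[xy]\subseteq Z_0$, $[xx]\subseteq Z_1$ and $[yy]\subseteq Z_2$. Then $x\in Z_0$ and $y\in Z_1$, so $0*0=1$ and $1*1=2$. Hence $\sigma_0=(0\,1)$ and $\sigma_1=(1\,2)$. Also $2*0=0*2=2$, so $\sigma_2=(0\,2)$.

Thus $i*j=1-i-j$ in $\mathbb Z_3$, and every edge has sum $1$. ∎

Lemma 5 and Proposition 7 already prove Theorem 1 for odd $k$.

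## 4. Back to hypergraphs

We use the following form of the removal lemma.

**Theorem (Rödl and Schacht [7]).** Let $\mathcal P$ be a class of $k$-graphs closed under isomorphism and induced subgraphs, and let $\eta>0$. There are $\xi>0$, $C$ and $n_0$ with the following property. Suppose $G$ has $n\ge n_0$ vertices and, for each $\ell\le C$, at most $\xi n^\ell$ of its $\ell$-sets induce a subgraph outside $\mathcal P$. Then $G$ can be turned into a member of $\mathcal P$ by adding and deleting at most $\eta n^k$ edges.

Take any sequence of hypergraphs $G$, with $n\to\infty$, satisfying the hypotheses of Theorem 1 or of Theorem 3 for fixed $k$ and $\varepsilon$. Put $p=2$ in the first case and $p=3$ in the second. It suffices to prove the conclusion for all large members of the sequence. All $o(\cdot)$ estimates below are uniform over the vertices and sets concerned. In both cases,

$$d:=\delta(G)\ge\Big(\frac1{p+1}+\varepsilon\Big)n.$$

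Apply Lemma 5 with arbitrarily small $\zeta$, followed by Proposition 7 or 8. This shows that $p\mid k$. It also shows that, for each fixed $\ell$, all but $o(n^\ell)$ of the $\ell$-sets induce $p$-cyclic subgraphs. By the removal lemma, there is $\phi:V\to\mathbb Z_p$ for which only $o(n^k)$ edges are not regular.

By Markov's inequality, all but $o(n^{k-1})$ of the $(k-1)$-sets $S$ satisfy $|N(S)\setminus V_{1-\phi(S)}|=o(n)$. Call these sets *typical*.

A typical set inside $V_i$ shows that $|V_{i+1}|\ge d-o(n)$. Starting from a largest class and going round the cycle, we obtain, for every $i$,

$$d-o(n)\le|V_i|\le n-(p-1)d+o(n)\le2d-2\varepsilon n. \tag{7}$$

**Lemma 9.**

(a) Every neighbourhood $N(S)$ has all but $o(n)$ of its vertices in one class. Call the index of that class its *label*, written $\psi(S)$.

(b) Two neighbourhoods with the same label share at least $\varepsilon n$ vertices. In particular, if $S$ lies in a neighbourhood with label $i$, then $\psi(S)\ne i$.

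(c) For every $(k-2)$-set $T$, only $o(n^2)$ pairs $a,b\notin T$ from different classes satisfy $\psi(Ta)=\psi(Tb)$.

*Proof.* (a) Otherwise, along a subsequence, some neighbourhood $I$ has $\Omega(n)$ vertices in each of two classes. Since $p\le3$, we may call them $V_i$ and $V_{i+1}$.

For $0\le j<p$, choose a typical $S_j\subseteq I$ with $j$ vertices in $V_{i+1}$ and the rest in $V_i$. The sums $\phi(S_j)$ are distinct, so the sets $N(S_j)$ have pairwise intersections of size $o(n)$. They all miss $I$. Hence $(p+1)d\le n+o(n)$, a contradiction.

(b) The first assertion follows from (a) and (7). The second follows because $N(S)$ misses every neighbourhood containing $S$.

(c) By (b), each such pair lies in $N(Tz)$ for at least $\varepsilon n$ vertices $z$. By (a), each $N(Tz)$ contains only $o(n^2)$ pairs from different classes. Double counting gives the claim. ∎

### Proof of Theorem 1

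Here $p=2$, and we know that $k$ is even. Suppose a vertex $v$ lies in neighbourhoods $J_0$ and $J_1$ with labels $0$ and $1$ respectively.

Choose $a_1,\dots,a_{k-2}\in J_0\cap V_0$ and $b_1,\dots,b_{k-2}\in J_1\cap V_1$ independently and uniformly. Put

$$S_j=\{v,b_1,\dots,b_j,a_{j+1},\dots,a_{k-2}\}\qquad(0\le j\le k-2).$$

By Lemma 9(c), with probability $1-o(1)$ all these vertices are distinct and $\psi(S_{j-1})\ne\psi(S_j)$ for every $j\ge1$. Since $k-2$ is even, we get $\psi(S_0)=\psi(S_{k-2})$.

However, $S_0\subseteq J_0$ and $S_{k-2}\subseteq J_1$. By Lemma 9(b), $\psi(S_0)=1$ and $\psi(S_{k-2})=0$, a contradiction.

Let $X_i$ be the union of the neighbourhoods with label $i$. We have shown that $X_0$ and $X_1$ are disjoint, and they cover $V$. Both labels occur, so each part has size at least $d$, and hence less than $2d$. Lemma 6 shows that $G$ is $2$-cyclic. ∎

### Proof of Theorem 3

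Here $k=p=3$. Call a pair $xy$ *normal* if $\psi(xy)=1-\phi(x)-\phi(y)$. Typical pairs are normal.

*Step 1. After changing $\phi$ on $o(n)$ vertices, every vertex lies in only $o(n)$ pairs that are not normal.*

Fix $v$. By Lemma 9(c), the labels $\psi(va),\psi(vb),\psi(vc)$ are distinct for all but $o(n^3)$ triples $(a,b,c)\in V_0\times V_1\times V_2$. Two distinct labels determine the third. Fixing a suitable pair in two of the classes therefore shows that $\psi(v\,\cdot)$ is constant on all but $o(n)$ vertices of the third class. So there is a permutation $\sigma$ of $\mathbb Z_3$ such that

$$\psi(vx)=\sigma(\phi(x))\quad\text{for all but }o(n)\text{ vertices }x.$$

All but $o(n^2)$ ordered pairs $(x,y)$ with $vxy\in G$ satisfy $\phi(y)=\sigma(\phi(x))$. By symmetry, all but $o(n^2)$ also satisfy $\phi(x)=\sigma(\phi(y))$. For each $i$ there are $\Omega(n^2)$ such pairs with $x\in V_i$. Hence $\sigma^2$ is the identity.

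Suppose $\sigma$ itself is the identity. Then $\Omega(n^2)$ pairs in $V_0$ form an edge with $v$, so some normal pair $aa'\subseteq V_0$ does. The neighbourhood $N(aa')$ has label $1$ and contains $v$. It also contains some $b\in V_1$ with $\psi(vb)=1$. This contradicts Lemma 9(b).

Thus $\sigma$ is a transposition, and so $\sigma(i)=1-\phi'(v)-i$ for a unique $\phi'(v)\in\mathbb Z_3$. Since all but $o(n^2)$ pairs are normal, $\phi'(v)=\phi(v)$ for all but $o(n)$ vertices $v$. Replace $\phi$ by $\phi'$. This proves Step 1, and it preserves (7), Lemma 9 and all labels.

*Step 2. A neighbourhood $I$ with label $i$ misses $V_{i+1}$.*

If $v\in I\cap V_{i+1}$, choose $x\in I\cap V_i$ with $vx$ normal. Then $\psi(vx)=-2i=i$, contradicting Lemma 9(b).

*Step 3. If $x,y\in V_i$ are distinct, then $N(xy)\subseteq V_{i+1}$.*

A normal pair in $V_i\times V_{i-1}$ has label $i-1$. So, by Step 1 and (7), each $x\in V_i$ forms an edge with a proportion at least

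$$\frac d{|V_{i-1}|}-o(1)\ge\frac d{n-2d}-o(1)>\frac23$$

of the pairs in $V_{i-1}$. Any three vertices of $V_i$ therefore lie in a common neighbourhood. Hence $V_i$ is independent.

Now let $x,y\in V_i$ be distinct. Then $N(xy)$ misses $V_i$, so $\psi(xy)\ne i$. If $\psi(xy)=i-1$, choose $z\in N(xy)\cap V_{i-1}$ with $xz$ normal. Then $N(xz)$ has label $i-1$ and contains $y\in V_i$, contrary to Step 2.

Thus $\psi(xy)=i+1$, and Step 2 shows that $N(xy)$ also misses $V_{i+2}$. This proves Step 3, which gives the first and third conclusions of the theorem.

*Step 4. Counting the edges of type $V_0V_1V_2$.*

Call these edges *transversal*. By Step 3 and Lemma 9(b), a neighbourhood with label $i$ contains at most one vertex of $V_{i-1}$. Together with Step 2, this shows that a pair $ab\in V_0\times V_1$ lies in at most one transversal edge unless $\psi(ab)=2$.

Fix $a\in V_0$, and suppose $\psi(ab)=\psi(ab')=2$ for distinct $b,b'\in V_1$. By Lemma 9(b) and Step 1, there is $z\in N(ab)\cap N(ab')\cap V_2$ with $az$ normal. Then $N(az)$ has label $2$ and contains two vertices of $V_1$, a contradiction.

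So $a$ lies in at most $|V_1|+|V_2|$ transversal edges. Their total number is at most $|V_0|(n-|V_0|)\le n^2/4$. ∎

## 5. Consequences and sharpness

**Proof of Corollary 2.** The statements for odd $k$ follow from Theorem 1 and from (1) with $p=3$.

For even $k$, the lower bound is (1) with $p=2$. By Theorem 1, an extremal $G$ is $2$-cyclic, and both its classes contain a neighbourhood. Let $V_i$ be a smallest class. Take $S$ with $k-2$ vertices in $V_i$ and one vertex in the other class. Then $N(S)\subseteq V_i\setminus S$, so $\delta(G)\le\lfloor n/2\rfloor-k+2$. ∎

**Proof of Corollary 4.** Apply Theorem 3. Put $x_i=|V_i|/n$ and $\mu=\min_i x_i$, so that $\mu\ge c-O(1/n)$. Define

$$g(x)=x_0^2x_1+x_1^2x_2+x_2^2x_0-\tfrac19(x_0+x_1+x_2)^3.$$

The number of edges is at most $\frac{n^3}2\big(\frac19+g(x)\big)+\frac{n^2}4$.

The partial derivatives of $g$ sum to zero, so subtracting $\mu$ from every coordinate leaves $g$ unchanged. After this subtraction one coordinate is zero, and the other two are nonnegative with sum $1-3\mu$. Since $y^2z\le\frac4{27}(y+z)^3$ for $y,z\ge0$,

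$$g(x)\le\Big(\frac4{27}-\frac19\Big)(1-3\mu)^3=\Big(\frac13-\mu\Big)^3.$$

This gives the upper bound. For the lower bound, as in [3], take all regular triples on classes of sizes $(2/3-c)n+O(1)$, $n/3+O(1)$ and $\lceil cn\rceil+1$, in that order. ∎

**Recovering (2).** Theorem 3 gives $\operatorname{coex}(n,F_3)\le\lfloor n/3\rfloor$ for large $n$. For $n=3s+1$, the following count from [3] excludes $\delta(G)=s$.

We may assume $|V_0|=|V_1|=s$ and $|V_2|=s+1$. All triples of types $V_0V_0V_1$ and $V_2V_2V_0$ must then be edges. Each of the $s(s+1)$ pairs in $V_1\times V_2$ must lie in a transversal edge. So some $ab\in V_0\times V_1$ has two neighbours $z,z'\in V_2$. For any $a'\in V_0\setminus\{a\}$, the edge $a'zz'$ lies in $N(ab)$, a contradiction.

The matching lower bounds are (1) and the Latin square constructions of [3].

**Sharpness of Theorem 1.** Let $3\mid k$, and take the construction in (1) with $p=3$. It has minimum codegree $n/3-O(1)$. For odd $k$ the conclusion of Theorem 1 fails at once.

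For even $k$, the construction is not $2$-cyclic. Each of its three classes is a neighbourhood, so a map to $\mathbb Z_2$ making all edges regular would be constant on each class. Two classes $V_i,V_{i+1}$ would receive the same value. An edge with $k-1$ vertices in $V_i$ and one in $V_{i+1}$ would then have sum $0$.

**Theorem 3 fails below $1/4$.** Take four balanced classes $A,B,C,D$ and all triples of types

$$AAB,\quad BBC,\quad CCA,\quad DDA,\quad BCD.$$

Every neighbourhood lies in one of the independent sets $A$, $C$ and $B\cup D$. The minimum codegree is at least $\lfloor n/4\rfloor-1$.

Given any $\phi:V\to\mathbb Z_3$, let $a,b,c,d$ be its most frequent values on the four classes. If only $o(n^3)$ edges were not regular, the first four types would force $b=a+1$ and $c=d=a+2$. Then $b+c+d=2$, so $\Omega(n^3)$ edges of type $BCD$ would not be regular. Hence no partition satisfies the conclusion of Theorem 3.
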